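\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\Fq{\mathbb F_q}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\Hom{{\rm Hom}}
\def\Tr{{\rm Tr}}

\title{Counting and completing non-linear maximum rank distance codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotics of the logarithm of the number of all maximum rank distance codes of $m\times n$ matrices over $\Fq$, for every $q$, $m$ and minimum distance, when $n$ is large. The trivial upper bound turns out to be correct to first order, and almost every such code is far from all additive codes. Our estimates are uniform in the parameters, and they locate, up to logarithmic factors, the value of $n$ at which this behaviour begins. We also prove that every rank distance code is contained in a maximum rank distance code with the same distance, once $O(m^3)$ zero columns are appended to its words.
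\end{abstract}

\section{Introduction}

Fix a prime power $q$ and integers $1\le s<m\le n$. A set of $m\times n$ matrices over $\Fq$ is an $(m,n,q;s)$-{\em code} if the difference of any two of its words has rank greater than $s$. Delsarte \cite{ds} showed that such a code has at most $q^{n(m-s)}$ words, and that some subspace attains this bound; see also Gabidulin \cite{gab}. The codes attaining it are the {\em maximum rank distance codes}, or {\em MRD codes}.

Apart from spread sets, the first MRD codes not closed under addition were found by Cossidente, Marino and Pavese \cite{cmp} for $m=n=3$. Durante and Siciliano \cite{dsi} extended them to $(m,m,q;m-2)$-MRD codes for all $m\ge3$ and $q\ge 3$. Further families are due to Donati and Durante \cite{dd}, Otal and \"Ozbudak \cite{oo}, and Durante, Grimaldi and Longobardi \cite{dgl}. For rectangular matrices, Shi, Krotov and \"Ozbudak \cite{sko} obtained a number of MRD codes that is doubly exponential in $n$, by switching subcodes of linear codes. In the other direction, MRD codes form a vanishing proportion of the sets of their size \cite{ghrw}.

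These results leave two basic questions open. How many MRD codes are there? And which codes occur inside an MRD code? We answer both for sufficiently long matrices. Throughout, we put
\[
k=m-s,\qquad r=\genfrac{[}{]}{0pt}{}{m}{k}_q ,
\]
and we write $N_q(m,n,s)$ for the number of $(m,n,q;s)$-MRD codes, linear or not. Our main result (Theorem \ref{th_count}) is that, for all values of the parameters,
\[
s\,q^{kn}\bigl(n-40\,k\,r\log_q(2nq^m)\bigr)\ \le\ \log_q N_q(m,n,s)\ \le\ s\,q^{kn}\,n .
\]
For fixed $q,m,s$ the number of MRD codes is therefore $(q^{sn}/n^{O(1)})^{q^{kn}}$. For comparison, independent switchings of a fixed family of disjoint subcodes of bounded size yield only $O(1)^{q^{kn}}$ codes. The formula $\log_qN_q(m,n,s)=(s-o(1))nq^{kn}$ holds whenever $n/(r\ln^3r)\to\infty$, and we show that it fails when $n\le r/(6\ln r)$ and $n/m^2\to\infty$.

Our second result (Theorem \ref{th_emb}) is that every $(m,n,q;s)$-code lies in an $(m,n',q;s)$-MRD code as soon as $n'\ge n+m(2k(s+1)+3)$. The number of new columns depends neither on $n$ nor on $q$.

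Neither theorem settles the square case. In particular, our lower bound is vacuous for $n=m$.

The closest results of this kind concern designs and the Hamming metric. Keevash, Sah and Sawhney \cite{kss} proved the existence of $q$-Steiner systems and counted them, for fixed block dimension, with a smaller error term than ours. MRD codes are the transversal counterpart of these systems and are not covered by their theorem. Potapov \cite{pot1,pot2} used switching to count MDS codes and to embed codes in them; embedding problems of this type go back to Evans \cite{ev}. We indicate below the ideas that we borrow.

We now fix some language. Let $V$ be an $m$-dimensional vector space over $\Fq$, and let $\cK$ be the set of its $k$-dimensional subspaces. Then $|\cK|=r$, and
\[
\max\{q^{ks},\,2^m-1\}\le r\le q^{km}.
\]
We identify the $m\times n$ matrices with the elements of $\Omega(W)=\Hom_{\Fq}(V,W)$, where $\dim W=n$. A {\em face} is a pair $(K,\varphi)$ with $K\in\cK$ and $\varphi\in\Hom(K,W)$, and $f\in\Omega(W)$ {\em covers} this face if $f|_K=\varphi$. For a multiset $\cY$ in $\Omega(W)$, let $\partial\cY$ be the multiset of the faces covered by its members. A multiset is a code precisely when it covers each face at most once, and an MRD code precisely when it covers each face exactly once.

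Two facts follow at once. First, the direct product of MRD codes in $\Omega(W)$ and $\Omega(W')$ is an MRD code in $\Omega(W\oplus W')$. Second, if a subset $\cY$ of an MRD code is replaced by a multiset $\cY'$ with $\partial\cY'=\partial\cY$, the result is again an MRD code. We call this operation a {\em switching}.

We use the following three results.
\begin{itemize}
\item {\em Haxell's theorem} \cite{hax}. If the vertices of a graph of maximum degree at most $D$, $D>0$, are partitioned into classes of size at least $2D$, then some independent set meets every class.
\item {\em Olson's theorem} \cite{ols}. In a direct sum of cyclic $p$-groups of orders $e_1,\ldots,e_j$, every sequence of more than $\sum_i(e_i-1)$ elements has a nonempty subsequence with sum zero.
\item {\em McDiarmid's inequality} \cite{mcd}. Let $\Phi$ be a function of $j$ independent random variables which changes by at most $c$ when one variable is changed. Then each of the events $\Phi\ge\E\Phi+a$ and $\Phi\le\E\Phi-a$, $a\ge0$, has probability at most $\exp(-2a^2/(jc^2))$.
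\end{itemize}

The plan of the paper is the following. Section \ref{sec_emb} contains the completion theorem and is independent of the rest. In Section \ref{sec_flex} we find a code whose large subsets all admit very many switchings. In Section \ref{sec_count} we build an MRD code consisting mostly of copies of such subsets, and this gives the main theorem. Section \ref{sec_typ} compares the typical MRD code with the additive ones and shows that the range of the formula is nearly optimal.

\section{The completion of rank distance codes via Dickson matrices}\label{sec_emb}

We start from a linear MRD code and insert the prescribed words by disjoint switchings. This strategy follows the algebraic templates of \cite{kss}, and the switchings in Lemma \ref{lem_foot} are of the kind considered in \cite{sko}.

In this section $V$ is the field $\F=\F_{q^m}$. Let $U$ be a vector space over $\F$. Every $f\in\Omega(U)$ has a unique expression $f(x)=\sum_{i=0}^{m-1}x^{q^i}a_i$ with $a_i\in U$, and we identify $f$ with the row $(a_0,\ldots,a_{m-1})$. Put
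\[
\cG(U)=\{f\in\Omega(U):a_k=\cdots=a_{m-1}=0\},
\]
and identify $\cG(U)$ with $U^k$. This set is a direct product of copies of the Delsarte--Gabidulin code $\cG(\F)$, so it covers each face exactly once.

Let $\Theta$ be the set of the $m\times k$ matrices over $\F$ whose first $k$ rows form the identity matrix. The {\em footprint} of $f$ is the subset $\{f\theta:\theta\in\Theta\}$ of $\cG(U)$.

\begin{lemma}\label{lem_foot}
Any elements of $\Omega(U)$ with pairwise disjoint footprints lie in a common MRD code.
\end{lemma}
\begin{proof}
Let $f=(a_0,\ldots,a_{m-1})$ and $g=(a_0,\ldots,a_{k-1},0,\ldots,0)$, and let $S$ be the $\F$-span of $a_k,\ldots,a_{m-1}$. The footprint of $f$ is $g+\cG(S)$. Since $f-g\in\Omega(S)$, the sets $g+\cG(S)$ and $f+\cG(S)$ cover the same faces, namely the $(K,\varphi)$ with $\varphi-g|_K\in\Hom(K,S)$. In $\cG(U)$ we switch each of the given footprints to the corresponding set $f+\cG(S)$, which contains $f$.
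\end{proof}

For $\delta=(\delta_0,\ldots,\delta_{m-1})\in\Omega(\F)$, let $D_\delta=(\delta_{j-i}^{q^i})_{0\le i,j<m}$ be its Dickson matrix, with subscripts taken modulo $m$. This matrix has the same rank as $\delta$ \cite{wl}, and $u\circ\delta=uD_\delta$ for all $u\in\Omega(U)$. Put
\[
\cD=x^{q^k}+\cG(\F).
\]
The elements of $\cD$ have kernels of dimension at most $k$. Their nonzero differences have kernels of dimension at most $k-1$.

\begin{remark}\label{rem_sw}
For any $f,u\in\Omega(U)$, the multisets $\{f+u\circ\delta:\delta\in\cD\}$ and $\{f+u\circ\gamma:\gamma\in\cG(\F)\}$ cover the same multiset of faces, because both $\delta|_K$ and $\gamma|_K$ run once through $\Hom(K,\F)$. The second multiset contains $f$.
\end{remark}

\begin{lemma}\label{lem_load}
Let $W$ be a vector space over $\F$ and let $\cP\subseteq\Omega(W)$ be a code. For any $\delta\in\cD$, $\theta\in\Theta$ and $w\in W^k$, at most $|W|^m$ pairs $(f,u)\in\cP\times\Omega(W)$ satisfy $(f+uD_\delta)\theta=w$.
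\end{lemma}
\begin{proof}
There are $|W|^{m-k}$ maps $g$ with $g\theta=w$. Fix one of them, and let $h\le k$ be the dimension of $\ker\delta$. If $f+u\circ\delta=g$, then $f$ agrees with $g$ on $\ker\delta$. Since $f\in\cP$ is determined by its restriction to a member of $\cK$ containing $\ker\delta$, there are at most $|W|^{k-h}$ choices for $f$. Then $u$ is determined on the image of $\delta$, which leaves $|W|^h$ choices.
\end{proof}

We can now prove the completion theorem.

\begin{theorem}\label{th_emb}
Let $\cP$ be any $(m,n,q;s)$-code, and let $n'\ge n+m(2k(s+1)+3)$. After $n'-n$ zero columns are appended to its words, $\cP$ is contained in an $(m,n',q;s)$-MRD code.
\end{theorem}
\begin{proof}
After appending fewer than $m$ columns, we may assume that $\cP\subseteq\Omega(W)$ with $W$ a vector space over $\F$. Put $I=\cD\times\Theta$, so that $|I|=q^{mk(s+1)}$. Let $W_1$ have dimension $2k(s+1)+1$ over $\F$; then $|W_1|\ge4|I|^2$. Put $U=W\oplus W_1$, and choose $c\in\Omega(W_1)$ whose last $s$ coefficients are linearly independent over $\F$.

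For $i=(\delta,\theta)\in I$, $f\in\cP$ and $u=(u_0,u_1)\in\Omega(W)\times\Omega(W_1)=\Omega(U)$, put
\[
T_i(f,u)=(f+c+uD_\delta)\theta .
\]
Its component in $W^k$ is $(f+u_0D_\delta)\theta$, and its component in $W_1^k$ is
\[
S_i(u)=c\theta+u_1D_\delta\theta .
\]
If $R$ is a nonzero $m\times k$ matrix over $\F$ and $u_1$ is uniformly random, then $u_1R$ takes any given value with probability at most $1/|W_1|$.

Call $u$ {\em admissible} if the $S_i(u)$, $i\in I$, are pairwise distinct. Consider distinct elements $i=(\delta,\theta)$ and $j=(\delta',\theta')$ of $I$. If $D_\delta\theta\ne D_{\delta'}\theta'$, then $S_i(u)=S_j(u)$ with probability at most $1/|W_1|$. Suppose that $D_\delta\theta=D_{\delta'}\theta'$. Then $\theta\neq\theta'$, since otherwise $D_{\delta-\delta'}$ would have nullity at least $k$. Hence $S_i(u)-S_j(u)=c(\theta-\theta')\ne0$, by the choice of $c$. It follows that at least $|U|^m/2$ maps $u$ are admissible.

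Form a graph on the pairs $(f,u)$ with $f\in\cP$ and $u$ admissible. Join $(f,u)$ to $(f',u')$ if $f\ne f'$ and $T_i(f,u)=T_j(f',u')$ for some $i,j\in I$. We claim that in this situation $j=(\delta,\theta)$ satisfies $D_\delta\theta\ne0$. Otherwise $S_j$ is constant, so $S_i(u)=S_j(u')=S_j(u)$ and $i=j$. Then $f\theta=f'\theta$, and the $2|W|^m$ pairs with first entry $f$ or $f'$ contradict Lemma \ref{lem_load}.

By the claim and Lemma \ref{lem_load}, for given $f,u,i,j$ there are at most $|W|^m|W_1|^{m-1}$ choices for $(f',u')$. The maximum degree of the graph is therefore at most $|I|^2|U|^m/|W_1|\le|U|^m/4$. By Haxell's theorem we can choose an admissible $u_f$ for each $f\in\cP$ in such a way that all the $T_i(f,u_f)$ are distinct.

Thus the maps $f+c+u_f\circ\delta$, with $f\in\cP$ and $\delta\in\cD$, have pairwise disjoint footprints. By Lemma \ref{lem_foot} they lie in an MRD code. We apply the switching of Remark \ref{rem_sw} for each $f$, and obtain an MRD code containing $\cP+c$. Its translate by $-c$ contains $\cP$.

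Finally $n'-\dim_{\Fq}U\ge m$, so the direct product with a linear MRD code has the required number of columns.
\end{proof}

\begin{remark}
Some gap between $n$ and $n'$ is necessary. Suppose that an MRD code of $\Omega(W)$ is properly contained in an MRD code of $\Omega(W')$, where $W<W'$. No new word maps a member of $\cK$ into $W$, and so $\dim W'-\dim W\ge s+1$.
\end{remark}

\section{Codes with many switchings}\label{sec_flex}

From here until the end of Proposition \ref{prop_des}, $W$ has dimension $n\ge m$ over $\Fq$, and
\begin{equation}\label{eq_X}
Q=q^{kn},\qquad X\ge(2nq^m)^k\ \text{ is an integer},\qquad \ell=\log_qX .
\end{equation}
Note that $X\ge16$, $X\ge2knr$ and $\ell\ge2$. We also fix $K_0\in\cK$.

We first count all codes, maximum or not. For fixed $r$, estimates like the next one are usually obtained from the R\"odl nibble. Since we need the dependence on $r$, we argue differently, combining concentration of measure with the random-order entropy method of Radhakrishnan \cite{rad} and Linial and Luria \cite{ll}.

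\begin{lemma}\label{lem_codes}
If $q^n\ge X^{9r}$, then $\Omega(W)$ contains at least $q^{Q(sn-4r\ell)}$ codes.
\end{lemma}
\begin{proof}
Put $N=q^n$. Let $J$ be the power of $q$ with $X\le J<qX$, and put $L=Q/J$. Then $L\ge X^{25}$.

A {\em table} is an array $\omega=(\omega_{K,i})$, with $K\in\cK$, $1\le i\le L$ and $\omega_{K,i}\in\Hom(K,W)$. An {\em alignment} of $\omega$ is a family $\sigma=(\sigma_K)_{K\in\cK}$ of permutations of $\{1,\ldots,L\}$, with $\sigma_{K_0}$ the identity, for which there are $f_1,\ldots,f_L\in\Omega(W)$ with
\[
\omega_{K,\sigma_K(i)}=f_i|_K\qquad\text{for all }K\text{ and }i .
\]
Let $Z(\omega)$ be the number of alignments of $\omega$. The pairs $(\omega,\sigma)$ correspond bijectively to arbitrary choices of $f_1,\ldots,f_L$ and $\sigma$. So the average of $Z$ over all tables is
\[
\bar Z=N^{mL}(L!)^{r-1}Q^{-rL}\ge B^L,\qquad\text{where } B=N^s(eJ)^{1-r}.
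\]

{\em Step 1: an entropy bound.} Choose a pair $(\omega,\sigma)$ uniformly at random. Then the $f_i$ are independent and uniform, and $\E\ln Z(\omega)$ is the conditional entropy of $\sigma$ given $\omega$. Take independent uniform $t_1,\ldots,t_L\in[0,1]$, and reveal the tuples $(\sigma_K(i))_K$ in decreasing order of $t_i$. When the $i$-th tuple is revealed, it has at most $A_i$ possible values, where $A_i$ is the number of tuples of unused positions, with position $i$ in row $K_0$, whose entries extend to a common element of $\Omega(W)$. By the chain rule, $\E\ln Z(\omega)\le\sum_i\E\ln A_i$.

Equivalently, $A_i$ counts the maps $j:\cK\to\{1,\ldots,L\}$ with $j(K_0)=i$ and $t_{j(K)}\le t_i$ for all $K$, such that the maps $f_{j(K)}|_K$ have a common extension. Condition on $t_i=t$. Suppose that $j$ has $v$ nonempty fibres, spanning the subspaces $V_1,\ldots,V_v$ of $V$. Then $j$ is counted with probability at most $t^{v-1}N^{m-\sum_a\dim V_a}$.

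The injective maps $j$ therefore contribute at most $N^s(t/J)^{r-1}$. If $v<r$, then $\sum_a\dim V_a\ge vk+1$, so the maps with a given partition into fibres contribute at most $L^{v-1}N^{m-vk-1}\le N^{s-1}$. There are at most $r^{r-1}$ partitions, and $(rJ)^{r-1}/N\le X^{-6(r-1)}$. Hence
\[
\E(A_i\mid t_i=t)\le N^sJ^{1-r}(t+X^{-6})^{r-1}.
\]
From $\ln(1+y)\le\sqrt y$ we get $\int_0^1\ln(t+X^{-6})\,dt\le-1+2X^{-3}$. By Jensen's inequality, $\E\ln A_i\le\ln B+2rX^{-3}$, and so
\begin{equation}\label{eq_KL}
\E\ln\bigl(Z(\omega)/\bar Z\bigr)\le2rLX^{-3}.
\end{equation}

{\em Step 2: a random table is close to one with many alignments.} Let $\cR$ be the set of tables with $Z\ge\bar Z/2$, and let $\rho$ be its density among all tables. The distribution of $\omega$ in Step 1 has density $Z/\bar Z$ with respect to the uniform one. So it gives $\cR$ probability at least $1/2$, and the left side of (\ref{eq_KL}) is its relative entropy. By the log-sum inequality this relative entropy is at least $\frac12\ln(1/\rho)-\ln2$. Thus $\ln(1/\rho)\le5rLX^{-3}$.

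Let $d(\omega)$ be the least number of entries of $\omega$ that must be changed to reach $\cR$. For a uniformly random table, McDiarmid's inequality gives $\rho\le\exp(-2(\E d)^2/(rL))$. Since $X\ge16$, we obtain $\E d\le rL/(2X)$.

Now scan each row of a uniformly random table, and replace every entry that repeats an earlier one by a random value not yet used in that row. The result is uniformly distributed among the tables without repetitions in any row. The expected number of replacements is at most $rL^2/(2Q)\le rL/(2X)$. So the mean of $d$ over the tables without repetitions is at most $rL/X$.

{\em Step 3: the codes.} Order each set $\Hom(K,W)$ at random, independently, and cut it into $J$ rows of length $L$. This gives tables $\omega^1,\ldots,\omega^J$ which together list every face exactly once. By Step 2, for some choice of the orderings,
\[
D:=\sum_{a=1}^Jd(\omega^a)\le\frac{rQ}{X}\le\frac{Q}{2kn}.
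\]
Move each $\omega^a$ into $\cR$ by $d(\omega^a)$ changes, and choose an alignment of each new table. There are at least $(B^L/2)^J$ choices. Of the $Q$ maps $f_i$ so obtained, discard those that use a changed entry; at most $D$ are discarded. The remaining maps cover no face twice, so they form a code.

This code determines the positions of the entries used by each of its words. Each discarded map has at most $Q^r$ possible tuples of positions. So a given code arises from at most $Q^{rD}\le q^{rQ/2}$ choices. As $eJ\le X^3$, the logarithm to base $q$ of the number of codes is at least
\[
Q(sn-3r\ell)-J-rQ/2\ge Q(sn-4r\ell).\qedhere
\]
\end{proof}

For a code $\cY$, let $\nu(\cY)$ be the number of codes $\cY'$ with $\partial\cY'=\partial\cY$. This number is invariant under translation of $\cY$.

\begin{corollary}\label{cor_flex}
If $q^n\ge X^{9r}$, then there is a code $\cP\subseteq\Omega(W)$ such that every $\cY\subseteq\cP$ satisfies
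\[
\log_q\nu(\cY)\ge Q(sn-5r\ell)-sn\,|\cP\setminus\cY| .
\]
\end{corollary}
\begin{proof}
We count the codes $\cP$ that have a subset $\cY$ violating the inequality. There are at most $2^{rQ}$ choices for $\partial\cY$, and at most $2^Q$ choices for the set of restrictions to $K_0$ of the words of $\cP\setminus\cY$. After these choices there are $\nu(\cY)$ possibilities for $\cY$, and $q^{sn}$ for each other word. So the number of such codes is less than $2^{(r+1)Q}q^{Q(sn-5r\ell)}\le q^{Q(sn-4r\ell)}$. The assertion follows from Lemma \ref{lem_codes}.
\end{proof}

\section{The number of MRD codes}\label{sec_count}

A multiset in $\Omega(W)$ is a {\em design of index} $\Lambda$ if it covers every face exactly $\Lambda$ times. We first place many near-copies of an arbitrary code in a design of small index. Then we reduce the index to $1$ at the cost of a few columns.

\begin{proposition}\label{prop_des}
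With the notation $(\ref{eq_X})$, let $\cP\subseteq\Omega(W)$ be a code and let $\Lambda\ge X^9$ be an integer. Then some design of index $\Lambda$ contains the multiset union of codes $\cP_1,\ldots,\cP_v$, each a translate of a subset of $\cP$, such that
\[
(1-3/X)\Lambda\le v\le\Lambda,\qquad\sum_{i=1}^v(|\cP|-|\cP_i|)\le\Lambda Q/X .
\]
\end{proposition}
\begin{proof}
Choose a basis of $W$, and write $f\in\Omega(W)$ as $(f_1,\ldots,f_n)$ with $f_i\in V^*$. Let $\psi$ be a nontrivial additive character of $\Fq$. The characters of $\Omega(W)$ are
\[
\chi_\xi(f)=\psi\Bigl(\sum_if_i(\xi_i)\Bigr),\qquad\xi=(\xi_1,\ldots,\xi_n)\in V^n .
\]
The {\em rank} of $\xi$ is the dimension of the span of its entries. We regard a multiset as a function $x$ on $\Omega(W)$, and we put $\hat x(\xi)=\sum_fx(f)\overline{\chi_\xi(f)}$. Then $x$ is a design if and only if $\hat x$ vanishes at every nonzero $\xi$ of rank at most $k$, and in that case its index is $\hat x(0)/Q$.

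The {\em type} of an element $\xi$ of rank at most $k$ is the chain of subspaces $H_i=\langle\xi_1,\ldots,\xi_i\rangle$, $0\le i\le n$. Its {\em jumps} are the $i$ with $H_i\ne H_{i-1}$. A type is determined by at most $k$ pairs $(i,\xi_i)$, so there are at most $(nq^m)^k\le X/2^k$ types. The elements of a given type are described by the conditions $\xi_i\in H_i\setminus H_{i-1}$ at the jumps and $\xi_i\in H_i$ elsewhere. Hence the indicator function of a type is a signed sum of the indicator functions of at most $2^k$ subgroups
\[
\Xi=A_1\times\cdots\times A_n,\qquad A_i\in\{H_{i-1},H_i\},
\]
and the signs add up to zero unless the type is that of $\xi=0$. Let $\mathfrak S$ be the set of all these subgroups, including $\{0\}$. Then $|\mathfrak S|\le X$, and each $\Xi\in\mathfrak S$ lies in $K^n$ for some $K\in\cK$. Put
\[
x_\Xi(f)=\frac1Q\sum_{\xi\in\Xi}\hat x(\xi)\chi_\xi(f)=\frac{|\Xi|}{Q}\sum_{g\in f+\Xi^\perp}x(g).
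\]
The mean of $x_\Xi$ is $\hat x(0)/Q$. If $x$ is a code, then $0\le x_\Xi\le1$.

{\em Step 1: divisibility.} Put $\Delta=q^{km}\le X$. The function $x_\Xi$ takes values in $\Delta\Z$ if and only if the sum of $x$ over each of the $|\Xi|$ cosets of $\Xi^\perp$ is divisible by $\Delta Q/|\Xi|$. Imposed for all $\Xi\in\mathfrak S$, this says that the members of $x$ have sum zero under a certain map into the group
\[
\bigoplus_{\Xi\in\mathfrak S}\bigl(\Z/(\Delta Q/|\Xi|)\Z\bigr)^{|\Xi|}.
\]
The orders of the cyclic summands are powers of $q$, and they add up to at most $X^2Q$. Start with $X^3$ copies of $\cP$, and extract zero-sum subsequences by Olson's theorem for as long as possible. Their union is a multiset $y$ which omits at most $X^2Q$ of the original words. For every $\Xi\in\mathfrak S$, the function $y_\Xi$ takes values in $\Delta\Z\cap[0,X^3]$.

{\em Step 2: approximate uniformity.} Put $\mu=\lfloor(1-2/X)\Lambda/X^3\rfloor\ge X^5$ and $v=\mu X^3$. Let $x$ be the sum of $\mu$ independent random translates of $y$. Then $x$ is a union of codes $\cP_1,\ldots,\cP_v$ with the properties in the statement, and $\lambda=\hat x(0)/Q$ is an integer not exceeding $v$. By McDiarmid's inequality, each of the conditions
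\[
|x_\Xi(f)-\lambda|\le v/X^2
\]
fails with probability at most $2\exp(-2\mu/X^4)\le2e^{-2X}$. There are at most $XQ$ distinct conditions, and $\ln(2XQ)<2X$. So we may fix $x$ satisfying all of them.

{\em Step 3: exact correction.} For each nonzero type $\tau$, put
\[
g_\tau=\frac1Q\sum_{\eta\text{ of type }\tau}\hat x(\eta)\chi_\eta .
\]
This is a signed sum of at most $2^k$ of the functions $x_\Xi$, with signs adding up to zero. So $g_\tau$ takes values in $\Delta\Z$, and $|g_\tau|\le2^kv/X^2$. Choose a multiple $b$ of $\Delta$ between $2^kv/X^2$ and $2^{k+1}v/X^2$.

Let $\cG$ be a linear MRD code in $\Omega(W)$. Put
\[
\cG_\tau=\cG+\{f:f_i=0\text{ whenever $i$ is not a jump of }\tau\}.
\]
The index $a_\tau=|\cG_\tau|/Q$ divides $\Delta$. Hence
\[
z=x+\sum_{\tau\ne0}\frac{b-g_\tau}{a_\tau}\,\mathbf 1_{\cG_\tau}
\]
is a multiset containing $x$.

Let $\xi$ have rank at most $k$. The Fourier coefficient of $g_\tau\mathbf 1_{\cG_\tau}/a_\tau$ at $\xi$ is the sum of the $\hat x(\eta)$ over the $\eta$ of type $\tau$ with $\xi-\eta\in\cG_\tau^\perp$. Any such $\eta$ agrees with $\xi$ at the jumps of $\tau$, so all its entries lie in the span of the entries of $\xi$. Thus $\xi-\eta$ has rank at most $k$. It also lies in $\cG^\perp$, and $\cG$ is a design, so $\eta=\xi$. The coefficient is therefore $\hat x(\xi)$ if $\xi$ has type $\tau$, and $0$ otherwise. Likewise, the coefficient of $b\mathbf 1_{\cG_\tau}/a_\tau$ at $\xi$ is $bQ$ if $\xi=0$, and $0$ otherwise.

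It follows that $z$ is a design. Its index is at most $\lambda+bX/2^k\le v(1+2/X)\le\Lambda$, and we raise it to $\Lambda$ by adding copies of $\cG$.
\end{proof}

The next lemma, and the way we use it, adapt to the rank metric the block spreading method of Wilson \cite{wil} and Blanchard \cite{bla}.

\begin{lemma}\label{lem_spread}
Let $t\ge1$, and let $W_1$ have dimension $3rt$ over $\Fq$. There are linear maps $h_K:\Hom(K,W_1)\to\Fq^t$, $K\in\cK$, and a subspace $\cC$ of $\Omega(W_1)$ such that
\begin{itemize}
\item[i)] for each $K$, restriction to $K$ is a bijection from $\cC$ onto $\ker h_K$;
\item[ii)] the map $c\mapsto(h_K(c|_K))_{K\in\cK}$ from $\Omega(W_1)$ to $(\Fq^t)^{\cK}$ is surjective.
\end{itemize}
\end{lemma}
\begin{proof}
By taking direct sums we may assume that $t=1$ and $W_1=E=\F_{q^{3r}}$. Describe $Y_1,\ldots,Y_k\in\Hom(V,E)$ by $km$ indeterminates. For $K\in\cK$ with basis $b_1,\ldots,b_k$, put $D_K=\det(Y_i(b_j))$. Let $D_K(f)$ be the same determinant with $f$ in place of $Y_1$. The polynomials $D_K$ are irreducible of degree $k$, and no two are proportional, since their coefficients give the Pl\"ucker coordinates of $K$.

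For each nonzero $\gamma=(\gamma_K)\in\Fq^{\cK}$, choose $K'$ with $\gamma_{K'}\ne0$, and $f\in V^*$ not vanishing on $K'$. The polynomial
\[
P_\gamma=\sum_K\gamma_KD_K(f)\prod_{K''\ne K}D_{K''}
\]
is not divisible by $D_{K'}$, so it is nonzero. The product of all the $P_\gamma$ and all the $D_K$ has degree at most $rkq^r<|E|$. We may therefore give the $Y_i$ values for which this product does not vanish.

Each $\varphi\in\Hom(K,E)$ is now uniquely of the form $\sum_ia_iY_i|_K$ with $a_i\in E$, and $a_1=D_K(\varphi)/D_K$. With $\Tr$ the trace from $E$ to $\Fq$, put
\[
h_K(\varphi)=\Tr(a_1),\qquad\cC=\Bigl\{\sum_ia_iY_i:\Tr(a_1)=0\Bigr\}.
\]
Then i) holds. For $\gamma\ne0$, the function $c\mapsto\sum_K\gamma_Kh_K(c|_K)$ is the trace of a nonzero $E$-linear form, so it is nonzero. This proves ii).
\end{proof}

All the ingredients of the main theorem are now available.

\begin{theorem}\label{th_count}
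For every prime power $q$ and all $1\le s<m\le n$,
\[
s\,q^{kn}\bigl(n-40\,k\,r\log_q(2nq^m)\bigr)\le\log_qN_q(m,n,s)\le s\,q^{kn}\,n .
\]
\end{theorem}
\begin{proof}
An MRD code contains exactly one of the $q^{sn}$ extensions of each of the $q^{kn}$ linear maps on $K_0$. This gives the upper bound.

For the lower bound, put $X=(2nq^m)^k$ and $\ell=\log_qX$. We may assume that $n>40r\ell$. Put
\[
t=\lceil9\ell\rceil\le10\ell,\qquad\Lambda=q^t,\qquad n_0=n-3rt>10r\ell,\qquad Q=q^{kn_0}.
\]
Let $W$ have dimension $n_0$. The hypotheses of Corollary \ref{cor_flex} and Proposition \ref{prop_des} hold with $n_0$ in place of $n$. Take $\cP$ from the former, and then a design $z$ of index $\Lambda$ containing $\cP_1,\ldots,\cP_v$ from the latter. Take $W_1$, $h_K$ and $\cC$ from Lemma \ref{lem_spread}. Note that $|\cC|\Lambda Q=q^{kn}$.

Choose distinct $\alpha_1,\ldots,\alpha_v\in\Fq^t$, and regard repeated members of $z$ as different. Each face is covered by $\Lambda$ members of $z$, at most one from each $\cP_i$. At each face, label these members bijectively by $\Fq^t$, giving the label $\alpha_i$ to the member from $\cP_i$ if there is one. By Lemma \ref{lem_spread} ii), for each member $f$ there is $c_f\in\Omega(W_1)$ such that $h_K(c_f|_K)$ is the label of $f$ at $(K,f|_K)$ for every $K$. For all members of $\cP_i$ we take the same element $c_f=c_i$. Put
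\[
\cX=\{(f,c_f+c):f\text{ a member of }z,\ c\in\cC\}\subseteq\Omega(W\oplus W_1).
\]
The word $(f,c_f+c)$ covers the face $(K,(\varphi,\varphi_1))$ only if $f$ covers $(K,\varphi)$ with label $h_K(\varphi_1)$. Exactly one member $f$ does so, and by Lemma \ref{lem_spread} i) exactly one $c\in\cC$ then satisfies $(c_f+c)|_K=\varphi_1$. So $\cX$ is an MRD code.

The code $\cX$ contains the subsets $\cP_i\times\{c_i+c\}$, for $1\le i\le v$ and $c\in\cC$, and the elements $c_i+c$ are pairwise distinct. Each of these subsets can be switched, independently of the others, to any $\cY\times\{c_i+c\}$ with $\partial\cY=\partial\cP_i$. Different choices give different MRD codes.

Put $\kappa=sn_0-5r\ell$, so that $0\le\kappa\le sn_0$. By Corollary \ref{cor_flex} and Proposition \ref{prop_des},
\begin{align*}
\log_qN_q(m,n,s)&\ge|\cC|\sum_{i=1}^v\log_q\nu(\cP_i)\\
&\ge|\cC|\bigl((1-3/X)\Lambda Q\kappa-sn_0\Lambda Q/X\bigr)\\
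&\ge q^{kn}(\kappa-4sn_0/X).
\end{align*}
Since $4n_0\le X$ and $n_0\ge n-30r\ell$, the last expression is at least $sq^{kn}(n-40r\ell)$.
\end{proof}

\section{The typical MRD code and the range of the formula}\label{sec_typ}

We first show that the codes obtained by partially modifying an additive code are exceptional.

\begin{corollary}
Fix $q$, $m$ and $s$, and let $n\to\infty$.
\begin{itemize}
\item[i)] The number of $(m,n,q;s)$-MRD codes, and also the number of their equivalence classes, is $(q^{sn}/n^{O(1)})^{q^{kn}}$.
\item[ii)] Almost every $(m,n,q;s)$-MRD code has at most a proportion $O((\log n)/n)$ of its words in any one translate of an additive $(m,n,q;s)$-code.
\end{itemize}
\end{corollary}
\begin{proof}
The isometry group of the space has order $2^{O(n^2)}$, so i) follows from Theorem \ref{th_count}.

For ii), put $Q=q^{kn}$, $\ell=k\log_q(2nq^m)$ and $\varepsilon=50r\ell/n$. There are $2^{O(n^2)}$ translates of additive codes. At most $2^Qq^{(1-\varepsilon)snQ}$ MRD codes share $\varepsilon Q$ or more words with a given one of them, because the shared words are determined by their restrictions to $K_0$. By Theorem \ref{th_count}, the proportion of exceptions is at most $2^{O(n^2)+Q}q^{-10sr\ell Q}$, which tends to $0$.
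\end{proof}

The factor $r$ in the error term of Theorem \ref{th_count} is not an artefact of the proof. This follows from a sampling argument in the spirit of the graph container method \cite{kw}.

\begin{proposition}\label{prop_sharp}
If $m\le n\le r/(6s\ln q)$, then
\[
\log_qN_q(m,n,s)\le q^{kn}\bigl((s-\tfrac12)n+m^2+4\bigr).
\]
\end{proposition}
\begin{proof}
Put $N=q^n$, $Q=N^k$ and $\pi=(n\ln q)/r\le1/(6s)$. For a code $\cS$, let $\Gamma(\cS)$ consist of $\cS$ and all maps that cover no face of $\partial\cS$. Let $\cX$ be an MRD code, and let $\cS$ contain each word of $\cX$ independently with probability $\pi$. Then $\cX\subseteq\Gamma(\cS)$.

At most $q^{m^2}N^{m-1}$ maps agree with a word of $\cX$ on a subspace of dimension $k+1$. Every other map shares faces with $r$ distinct words of $\cX$, so it lies in $\Gamma(\cS)$ with probability $(1-\pi)^r\le1/N$. By Markov's inequality, some $\cS\subseteq\cX$ satisfies
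\[
|\cS|\le3\pi Q\le\frac{Q}{2s},\qquad|\Gamma(\cS)|\le6q^{m^2}N^{m-1}.
\]
There are at most $2^QN^{Q/2}$ codes $\cS$ of this size. An MRD code has one word for each restriction to $K_0$. So, by the inequality of arithmetic and geometric means, $\Gamma(\cS)$ contains at most $(|\Gamma(\cS)|/Q)^Q$ MRD codes. Altogether $N_q(m,n,s)\le(12q^{m^2}N^{s-1/2})^Q$.
\end{proof}

Since $m=O(\ln r)$ and $s\ln q\le\ln r$, Theorem \ref{th_count} and Proposition \ref{prop_sharp} give the following threshold.

\begin{theorem}
Let $q$, $m$, $n$ and $s$ vary arbitrarily, subject to $1\le s<m\le n$. The formula
\[
\log_qN_q(m,n,s)=(s-o(1))\,n\,q^{kn}
\]
holds if $n/(r\ln^3r)\to\infty$. It fails if $n\le r/(6\ln r)$ and $n/m^2\to\infty$.
\end{theorem}

\begin{remark}
By analogy with $\cite{kss}$, we expect that $N_q(m,n,s)=((1+o(1))e^{1-r}q^{sn})^{q^{kn}}$ for fixed $q,m,s$. We have not proved this. Our method loses a power of $n$ for each word, mainly through the columns added in Lemma $\ref{lem_spread}$.
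\end{remark}

\end{document}
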